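# When uncertain bisimilarity means having a common simulator: exact conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot and Wißmann proved that, for a stable functor with a restricting order, two states are uncertain bisimilar if and only if one state simulates both, for either of two notions of simulation. We strictly weaken both hypotheses and extend the conclusion to any finite number of states. We then show that our hypotheses are necessary and sufficient for every finitary, preimage-preserving functor that has arbitrarily large finite sets of pairwise apart states. None of these three assumptions can be dropped. For arbitrary ordered functors, we determine exactly when the theorem holds for all state labellings.

## 1. Setting and previous results

An *ordered functor* is a functor $F\colon\mathsf{Set}\to\mathsf{Set}$ with a partial order $\sqsubseteq$ on each $FX$ such that every map $f_*:=Ff$ is monotone. Elements $a,b\in FX$ are *compatible*, written $a\uparrow b$, if they have a common upper bound. We use the axiom of choice.

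A map $h\colon(C,c)\to(D,d)$ between coalgebras is *lax* if $h_*c(x)\sqsubseteq d(hx)$ for all $x$. It is *oplax* if the reverse inequality holds, and a *morphism* if equality holds.

For $R\subseteq X^n$, put
$$\Lambda(R)=\{(a_1,\dots,a_n)\in(FX)^n:\ \exists t\in FR\ \ \forall i\ \ a_i\sqsubseteq\pi_{i*}t\}.$$
We call $t$ a *witness*. A relation $R\subseteq C^n$ is an *uncertain bisimulation* if $(c(x_1),\dots,c(x_n))\in\Lambda(R)$ for all $(x_1,\dots,x_n)\in R$. For $n=2$ this is the definition in [RW]. Two states are *apart* if no uncertain bisimulation relates them.

A *Hughes–Jacobs simulation* [HJ] is a relation $S\subseteq C\times D$ with a coalgebra structure making $\pi_1$ oplax and $\pi_2$ lax. It is an *open-map simulation* if $\pi_1$ is a morphism.

For states $x_1,\dots,x_n\in C$, with $n\ge2$, consider three statements.

* **(U)** The tuple lies in an uncertain bisimulation.
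* **(HJ)** Some Hughes–Jacobs simulation relates all the $x_i$ to one state of some coalgebra $D$.
* **(OM)** Some open-map simulation does so.

The functor is *stable* if $(f_*a,f_*b)\in\Lambda(R)$ implies $(a,b)\in\Lambda((f\times f)^{-1}R)$, for every $f\colon X\to Y$ and every reflexive relation $R$ on $Y$. It is *restricting* if, for every map $f$, the inequality $b\sqsubseteq f_*a$ implies $b=f_*b'$ for some $b'\sqsubseteq a$.

To my knowledge, the best general result so far is the following.

> **Theorem (Rot–Wißmann [RW]).** For pairs of states, (U) and (HJ) are equivalent if $F$ is stable. All three statements are equivalent if $F$ is also restricting.

There is related work in three directions.

* For suspension automata, a binary characterisation by common implementations is due to van den Bos, Janssen and Moerman [BJM]. Consistency relations of higher arity are known for modal transition systems [HH] and interval Markov chains [DLLPW].
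* For unordered functors, Gumm and Schröder [GS] showed that all congruences are bisimulations exactly when the functor weakly preserves kernel pairs. Gumm and Henkel showed that this is equivalent to weak preservation of pullbacks of surjections (see [GF]). Condition (K) below and the first step of Lemma 5 are ordered analogues of these ideas.
* Relational connectors [NRSW] give a modal characterisation of ioco compatibility, and [GHNSW] characterises closure properties of simulations in terms of relators.

I know of no earlier necessary and sufficient condition for the Rot–Wißmann equivalence. The proofs below do not depend on the cited results.

## 2. New results

In the following conditions, $X$ ranges over nonempty sets and $f\colon X\to Y$ over **surjections**.

* **(K)** If $f_*a\uparrow f_*b$, then $(a,b)\in\Lambda(\ker f)$.
* **(L)** If $b\sqsubseteq f_*a$, then $b=f_*b'$ for some $b'$ with $b'\uparrow a$.
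* **(T)** The relation $\uparrow$ is transitive on $FX$.

Stability implies (K), by taking $R$ to be equality. Restricting implies (L). Both implications are strict (Examples 1 and 2).

**Theorem 1.** *Let $F$ be any ordered functor.*

1. *Under (K), statements (U) and (HJ) are equivalent for all finite tuples.*
2. *Under (K) and (L), all three statements are equivalent for all finite tuples.*
3. *The conclusion of 2 also holds under (K) and (T) if $F$ is finitary.*

*In 1 and 2, the simulating coalgebra can be carried by a subset of $C^n$.*

The case $n=2$ of part 1 is implicit in the proof in [RW].

Call $F$ *wide* if, for every finite $n$, some coalgebra has $n$ pairwise apart states. Partial Mealy machines and suspension automata over finite alphabets, with at least one input and two outputs, are wide, finitary and preserve preimages. Our main result is that Theorem 1 is optimal for every such functor.

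**Theorem 2 (classification).** *Let $F$ be finitary, preimage-preserving and wide. The following are equivalent.*

1. *(U), (HJ) and (OM) are equivalent for all pairs of states in all $F$-coalgebras.*
2. *They are equivalent for all finite tuples in all $F$-coalgebras.*
3. *$F$ satisfies (K) and at least one of (L) and (T).*

For arbitrary functors we obtain exact conditions once states may carry labels. For a poset $A$, give $A\times F$ the product order. We need one more condition.

* **(P)** For every reflexive relation $R$ on a nonempty set and every $(a,b)\in\Lambda(R)$, there are $a',b'\in F(R+R)$ with
$$[\pi_1,\pi_2]_*a'=a,\qquad[\pi_1,\pi_2]_*b'=b,\qquad\nabla_*a'\uparrow\nabla_*b',$$
where $\nabla\colon R+R\to R$ is the codiagonal.

**Theorem 3.** *Let $F$ be any ordered functor.*

1. *(U) and (HJ) are equivalent for pairs in all $(A\times F)$-coalgebras, for all discrete $A$, if and only if (K) holds.*
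2. *All three statements are equivalent for pairs in all $(A\times F)$-coalgebras, for all posets $A$, if and only if (K) and (P) hold.*

## 3. Preliminaries

Maps $f_*$ preserve compatibility, and $a'\sqsubseteq a\uparrow b$ implies $a'\uparrow b$.

An element $a\in FX$ is *supported on* $Z\subseteq X$ if it lies in the image of $FZ\to FX$. In that case, maps that agree on $Z$ send $a$ to the same element.

If $Z\ne\emptyset$, its inclusion has a retraction. Hence $FZ\to FX$ is injective and preserves and reflects both $\sqsubseteq$ and $\uparrow$. We then identify $FZ$ with its image.

The functor is *finitary* if every element is supported on a finite set. It *preserves preimages* if $a$ is supported on $f^{-1}Z$ whenever $f_*a$ is supported on $Z$. Every functor that preserves weak pullbacks preserves preimages.

The operator $\Lambda$ is monotone. So unions of uncertain bisimulations are uncertain bisimulations. The diagonal in $C^n$ is also one.

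The following argument is used in [RW].

**Lemma 4.** *Let $g_i\colon(E,e)\to(C_i,c_i)$ be finitely many maps, each lax, oplax or a morphism. The image $M$ of $\langle g_i\rangle_i$ has a coalgebra structure for which each $\pi_i$ is of the same kind as $g_i$.*

*Proof.* Let $q\colon E\to M$ be the induced surjection and $m$ a section of it. Give $r\in M$ the structure $q_*e(mr)$. Its image under $\pi_i$ is $g_{i*}e(mr)$, and $g_i(mr)=\pi_ir$. ∎

So a simulation can be specified by a span $C\leftarrow E\to D$ with legs of the appropriate kinds. For every $F$ we obtain the following.

* Morphisms preserve (U).
* States identified by a lax map $h$ satisfy (OM), by the span $(\mathrm{id},h)$.
* (U) implies (HJ). Choosing witnesses makes an uncertain bisimulation $R$ a coalgebra with oplax projections. Now use the span $C\leftarrow R+\dots+R\to R$ with legs $[\pi_1,\dots,\pi_n]$ and the codiagonal.

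Trivially, (OM) implies (HJ).

## 4. Proof of Theorem 1

We first show that the binary condition (K) implies its version for every finite arity.

**Lemma 5.** *Assume (K). Let $f\colon X\to Y$ with $X\neq\emptyset$, and suppose $f_*a_i\sqsubseteq u$ for $i=1,\dots,n$. Then $(a_1,\dots,a_n)\in\Lambda(X_n)$, where*
$$X_n=\{(p_1,\dots,p_n): fp_1=\dots=fp_n\}.$$

*Proof.* By composing with a retraction onto $f(X)$, we may assume that $f$ is surjective.

Let $g\colon Z\to Y$ be another surjection, let $W=Z\times_YX$, and suppose $g_*t\uparrow f_*a$. We claim that some $t'\in FW$ satisfies $t\sqsubseteq\pi_{1*}t'$ and $a\sqsubseteq\pi_{2*}t'$.

Both projections of $W$ have sections, so $t$ and $a$ have preimages in $FW$. These become compatible under the canonical surjection $h\colon W\to Y$. So (K) gives a witness for them in $F(\ker h)$. Pushing it along $((z,p),(z',p'))\mapsto(z,p')$ gives $t'$.

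Now put $X_0=Y$ and let $g_j\colon X_j\to Y$ be the canonical surjection. We construct $t_j\in FX_j$ with
$$u\sqsubseteq g_{j*}t_j\qquad\text{and}\qquad a_i\sqsubseteq\pi_{i*}t_j\quad(1\le i\le j).$$
Start with $t_0=u$. Given $t_j$, we have $f_*a_{j+1}\sqsubseteq u\sqsubseteq g_{j*}t_j$. The claim gives $t_{j+1}\in F(X_j\times_YX)=FX_{j+1}$ whose two projections lie above $t_j$ and $a_{j+1}$. The required inequalities follow by monotonicity. ∎

**Proof of part 1.** We must show that (HJ) implies (U). Let $(S,s)$ be a Hughes–Jacobs simulation from $C$ to $D$. Let $R\subseteq C^n$ consist of the tuples whose entries are all $S$-related to one state.

Take $(p_1,\dots,p_n)\in R$ with such a state $z$, and put $a_i=s(p_i,z)$. Then $c(p_i)\sqsubseteq\pi_{1*}a_i$ and $\pi_{2*}a_i\sqsubseteq d(z)$. Apply Lemma 5 to $\pi_2\colon S\to D$ and push the resulting witness along $\pi_1\times\dots\times\pi_1$. This gives a witness in $FR$ for $(c(p_1),\dots,c(p_n))$. So $R$ is an uncertain bisimulation. ∎

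**Lemma 6.** *Assume (L). Let $X\ne\emptyset$, let $R\subseteq X^n$ contain the diagonal, and let $(a_1,\dots,a_n)\in\Lambda(R)$. Then there are $a_i'\in FR$ that have a common upper bound and satisfy $\pi_{i*}a_i'=a_i$.*

*Proof.* Let $t_0$ be a witness. Given $t_{i-1}\sqsupseteq t_0$, we have $a_i\sqsubseteq\pi_{i*}t_{i-1}$. Since $\pi_i$ is surjective, (L) gives a preimage $a_i'$ of $a_i$ and an upper bound $t_i$ of $a_i'$ and $t_{i-1}$. Then $t_n$ bounds all the $a_i'$. ∎

**Proof of part 2.** It remains to show that (U) implies (OM). Let $R$ be an uncertain bisimulation containing the given tuple and the diagonal. For each $r\in R$, Lemma 6 gives $e_1(r),\dots,e_n(r)\sqsubseteq d(r)$ in $FR$ with $\pi_{i*}e_i(r)=c(\pi_ir)$.

Thus $\pi_i\colon(R,e_i)\to C$ is a morphism and $\mathrm{id}\colon(R,e_i)\to(R,d)$ is lax. The span $C\leftarrow\coprod_i(R,e_i)\to(R,d)$ proves (OM). ∎

**Lemma 7.** *Let $F$ be finitary, let $(C,c)$ be a coalgebra, and let $h\colon C\to Q$ be a map. Suppose $\{h_*c(p):p\in B\}$ has an upper bound for each finite nonempty subset $B$ of a fibre of $h$. Then every finite tuple within a fibre satisfies (OM).*

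*Proof.* Let $B_0$ be the set of entries of the tuple. Recursively choose a finite nonempty $B_{m+1}\subseteq C$ supporting $c(p)$ for all $p\in B_m$.

Let $E=\{(p,m):p\in B_m\}$. The structure at $(p,m)$ is the image of $c(p)\in FB_{m+1}$ under $p'\mapsto(p',m+1)$. The projection $E\to C$ is then a morphism.

Let $D=Q\times\mathbb N$. For each $(q,m)$, choose an upper bound in $FQ$ of $\{h_*c(p):p\in B_m,\ hp=q\}$, arbitrarily if this set is empty. Let $d(q,m)$ be its image under $q'\mapsto(q',m+1)$. Then $(p,m)\mapsto(hp,m)$ is lax and is constant on $B_0\times\{0\}$. Apply Lemma 4. ∎

Part 3 follows from part 1 and the next lemma, which does not use (K).

**Lemma 8.** *If $F$ is finitary and satisfies (T), then (HJ) implies (OM), and the pairs satisfying (HJ) form an equivalence relation.*

*Proof.* Let $h\colon C\to Q$ be the quotient by the equivalence relation generated by the (HJ)-pairs.

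Suppose a simulation $(S,s)$ relates $p$ and $q$ to $z\in D$. Since $h$ identifies any two states related to a common state, there is $k\colon D\to Q$ with $h\pi_1=k\pi_2$ on $S$. Hence
$$h_*c(p)\sqsubseteq(h\pi_1)_*s(p,z)=(k\pi_2)_*s(p,z)\sqsubseteq k_*d(z).$$
The same holds for $q$, so $h_*c(p)\uparrow h_*c(q)$. By (T), this holds whenever $hp=hq$.

Under (T), every finite nonempty set of pairwise compatible elements is bounded. Indeed, if $u$ bounds $a_1,\dots,a_j$, then $u\uparrow a_1\uparrow a_{j+1}$, so $u\uparrow a_{j+1}$.

By Lemma 7, every finite tuple in a fibre of $h$ satisfies (OM), and hence (HJ). Both assertions follow. ∎

## 5. Proof of Theorem 2

Theorem 1 gives 3⇒2, and 2⇒1 is trivial. Throughout this section, assume that $F$ is finitary, preimage-preserving and wide, and that statement 1 holds. Write $x\sim y$ for the relation defined by any of (U), (HJ), (OM). It is reflexive and symmetric.

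It suffices to verify (K), (L) and (T) on finite sets. To see this, restrict to a finite nonempty $X_0\subseteq X$ such that $X_0$ and $f(X_0)$ support the given elements.

The difficulty is that there are no labels with which to construct test configurations. We prove a dichotomy. Either elements of $F$ depend essentially on at most one successor, and then (L) is automatic. Or, unless (T) holds, every finite graph occurs in $\sim$, and then (OM) forces (L).

### 5.1 Building and comparing states

Since $\sim$ is the largest uncertain bisimulation,
$$x\sim y\iff(c(x),c(y))\in\Lambda(\sim).\tag{1}$$

If $x\sim y$, then (OM) gives a relation $S\subseteq C\times D$ and elements $s_1,s_2\in FS$ with
$$\pi_{1*}s_1=c(x),\qquad\pi_{1*}s_2=c(y),\qquad\pi_{2*}s_1\uparrow\pi_{2*}s_2.\tag{2}$$
Any two states that are $S$-related to a common state are related by $\sim$. If $c(x)$ is supported on $Z$, then $s_1$ is supported on $\pi_1^{-1}Z$, by preimage preservation. The same holds for $c(y)$ and $s_2$.

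The relation $\sim$ on a nonempty subcoalgebra $C_0\subseteq C$ is the restriction of $\sim$ on $C$. One inclusion holds because morphisms preserve (U). For the other, preimage preservation shows that an open-map simulation $S$ restricts to one on $\pi_1^{-1}C_0$.

We may therefore form coproducts and adjoin new states without changing $\sim$ among the old states of a coalgebra. For $a\in FC$, let $\langle a\rangle$ denote a newly adjoined state with structure $a$.

**Lemma 9.**

(a) *If $s\in FX$ and $g,h\colon X\to C$ satisfy $gp\sim hp$ for all $p$, then $\langle g_*s\rangle\sim\langle h_*s\rangle$.*

(b) *Let $x\sim y$, with $c(x)$ and $c(y)$ supported on $Z$. If $\lambda\colon C\to Y$ identifies all $\sim$-related pairs in $Z$, then $\lambda_*c(x)\uparrow\lambda_*c(y)$.*

(c) *If $X\subseteq C$ is a nonempty set of pairwise apart states and $a,b\in FX$, then $\langle a\rangle\sim\langle b\rangle$ if and only if $a\uparrow b$.*

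*Proof.* (a) Use (1), with the image of $s$ under $p\mapsto(gp,hp)$ as witness.

(b) In (2), there is a map $k\colon D\to Y$ with $k\pi_2=\lambda\pi_1$ on $\pi_1^{-1}Z$. This set supports $s_1$ and $s_2$. Apply $k_*$ to the compatible pair in (2).

(c) For "if", push an upper bound along the diagonal and use (1). For "only if", apply (b) to a retraction $C\to X$. ∎

**Lemma 10.** *Let $f\colon X\to Y$ be a surjection of finite nonempty sets, and suppose $f_*a\uparrow f_*b$. Then $X$ can be embedded in the carrier of a coalgebra so that $(a,b)\in\Lambda(\sim)$ and ${\sim}\cap X^2\subseteq\ker f$.*

*Proof.* By wideness, regard $Y$ as a set of pairwise apart states of a coalgebra $C$. Adjoin each $p\in X$ as a new state with structure $c(fp)$. The map $[\mathrm{id},f]\colon C+X\to C$ is a morphism, so it preserves $\sim$. This gives ${\sim}\cap X^2\subseteq\ker f$.

Let $u$ bound $f_*a$ and $f_*b$. Adjoin $\langle a\rangle,\langle b\rangle$ to $C+X$ and $\langle u\rangle$ to $C$. Sending both $\langle a\rangle$ and $\langle b\rangle$ to $\langle u\rangle$ extends the morphism to a lax map. Thus $\langle a\rangle\sim\langle b\rangle$, and (1) applies. ∎

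This does not yet give (K), because the witness may use states outside $X$.

### 5.2 Each of (L) and (T) implies (K)

Take $f,a,b$ as in Lemma 10, and let $C\supseteq X$ be the coalgebra it provides.

*Assume (T).* By Lemma 8, $\sim$ is an equivalence relation. Choose a retraction $r\colon C\to X$ that sends each state to an equivalent member of $X$ if there is one, and to one fixed member otherwise. Then $r\times r$ maps $\sim$ into $\ker f$. Pushing the witness forward gives $(a,b)\in\Lambda(\ker f)$.

*Assume (L).* Lemma 6 gives compatible $a',b'\in F(\sim)$ with $\pi_{1*}a'=a$ and $\pi_{2*}b'=b$. Define $r\colon{\sim}\to\ker f$ by
$$r(p,q)=\begin{cases}(p,q)&p,q\in X,\\(p,p)&p\in X,\ q\notin X,\\(q,q)&p\notin X,\ q\in X,\end{cases}$$
and arbitrarily elsewhere. The element $a'$ is supported on $\pi_1^{-1}X$, where $r$ preserves the first coordinate. So $\pi_{1*}r_*a'=a$. Similarly $\pi_{2*}r_*b'=b$. Any upper bound of $r_*a'$ and $r_*b'$ witnesses $(a,b)\in\Lambda(\ker f)$.

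It remains to prove that (L) or (T) holds.

### 5.3 At most one essential point

Let $X$ be finite and $s\in FX$. Call $p\in X$ *essential* in $s$ if there are maps $\alpha,\beta\colon X\to W$ that agree outside $p$ and for which $\alpha_*s$ and $\beta_*s$ are incompatible.

**Proposition 11.** *If no element has two distinct essential points, then (L) holds.*

*Proof.* Fix a finite nonempty $X$ and $a\in FX$. We claim that there is $p\in X$ such that
$$\alpha p=\beta p\ \Longrightarrow\ \alpha_*a\uparrow\beta_*a\qquad\text{for all }\alpha,\beta\colon X\to W.\tag{3}$$

Call $s'\in FZ'$ an *extension* of $s\in FZ$ if $Z\subseteq Z'$ are finite and nonempty and $s\sqsubseteq s'$. An essential point stays essential in every extension: extend both maps by the same constant.

If some extension of $a$ has an essential point in $X$, let $s_0\in FX_0$ be such an extension and $p$ that point. Otherwise put $s_0=a$ and $X_0=X$, and choose any $p\in X$. In both cases, no point of $X\setminus\{p\}$ is essential in any extension of $s_0$.

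Write $X\setminus\{p\}=\{q_1,\dots,q_m\}$. Let $X_j=X_{j-1}+\{q_j'\}$, and let $\tau_j\colon X_{j-1}\to X_j$ send $q_j$ to $q'_j$ and fix all other points. Given an extension $s_{j-1}\in FX_{j-1}$ of $s_0$, the point $q_j$ is not essential in it. So we can choose $s_j\in FX_j$ above both $s_{j-1}$ and $\tau_{j*}s_{j-1}$.

By induction, $s_m$ bounds both $a$ and $\tau_*a$, where $\tau\colon X\to X_m$ fixes $p$ and sends every $q_j$ to $q_j'$. Given $\alpha p=\beta p$, extend $\alpha$ to $k\colon X_m\to W$ with $kq_j'=\beta q_j$. Then $k\tau=\beta$, so $k_*s_m$ bounds $\alpha_*a$ and $\beta_*a$. This proves (3).

Now let $f\colon X\to Y$ be surjective and $b\sqsubseteq f_*a$. Choose a section $\sigma$ of $f$ with $\sigma fp=p$, and put $b'=\sigma_*b$. Then $f_*b'=b$. By (3), $b'\sqsubseteq(\sigma f)_*a\uparrow a$, so $b'\uparrow a$. ∎

### 5.4 Two essential points

A *graph* is a finite set with a reflexive symmetric relation. We regard a finite set, or a natural number, as a graph with loops only. We write $G+H$ for disjoint union and $G\times H$ for the product with coordinatewise adjacency. Let $P_3$ be the path on three vertices.

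A *realisation* of $G$ is a map $\rho$ from $G$ to a coalgebra such that $\rho g\sim\rho g'$ exactly when $g$ and $g'$ are adjacent. Call a nonempty graph $G$ *good* if $G+n$ is realisable for every $n$.

**Proposition 12.** *Suppose (T) fails and some $s\in FX$ has two distinct essential points $p,q$. Then every graph is realisable.*

*Proof.* **Step 1: $P_3$ is realisable.** Condition (T) fails on some finite nonempty set. Realise that set by pairwise apart states and apply Lemma 9(c).

**Step 2: $P_3$ is good.** Suppose instead that $P_3+n_0$ is not realisable.

For $n\ge n_0$, form the coproduct of a coalgebra realising $P_3$ and a coalgebra with $4n$ pairwise apart states. Fewer than $n$ of these states are apart from all three path states. So one path state is related to at least $n$ of them. Consequently every star, that is, a centre adjacent to pairwise nonadjacent leaves, is realisable.

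Let $v\in F1$ be the image of $s$. For an element $z$ of a set $Z$, write $v(z)\in FZ$ for the image of $v$ under the map selecting $z$. We claim that $v(0)$ and $v(1)$ are incompatible in $F2$.

Suppose they are compatible. Apply Lemma 10 to the map $X+X\to2$ that distinguishes the summands, with $a=\mathrm{inl}_*s$ and $b=\mathrm{inr}_*s$. We obtain a coalgebra $C'\supseteq X+X$ in which $(a,b)\in\Lambda(\sim)$ and no state of the left copy is related to a state of the right copy.

Let $\rho$ realise the star with leaves $X+X$ in a coalgebra $C$. Let $\varphi\colon C'\to C$ agree with $\rho$ on the left copy and send all other states to the centre. Define $\psi$ in the same way for the right copy. If $x\sim y$ in $C'$, then $\varphi x$ or $\psi y$ is the centre, so $\varphi x\sim\psi y$.

Pushing the witness along $\varphi\times\psi$ gives $(\rho_*a,\rho_*b)\in\Lambda(\sim)$. By (1) and Lemma 9(c), $a\uparrow b$. Applying $[\alpha,\beta]_*$ then gives $\alpha_*s\uparrow\beta_*s$ for all $\alpha,\beta\colon X\to W$. This is impossible because $p$ is essential, and the claim follows.

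Next, $F1$ contains incompatible elements $w_1,w_2$. Otherwise all its finite nonempty subsets would be bounded, and Lemma 7 with $Q=1$ would contradict wideness.

If $v$ is incompatible with $w_1$, put $v'=v$ and $w=w_1$. Otherwise let $v'$ bound $v$ and $w_1$, and put $w=w_2$. In both cases $v'$ is incompatible with $w$, and $v'(0)$ is incompatible with $v'(1)$.

Now let $\rho$ realise any graph $G$ with a vertex $g_0$. The states $\langle v'(\rho g)\rangle$ again realise $G$. Adjacency follows from Lemma 9(a). Nonadjacency follows from Lemma 9(b), with $Z=\{\rho g,\rho g'\}$ mapped bijectively to $2$. The state $\langle w(\rho g_0)\rangle$ is apart from all of these states, by Lemma 9(b) with $Y=1$.

So $G+1$ is realisable whenever $G$ is. Iterating from $P_3$ contradicts the choice of $n_0$.

**Step 3: if $G,H$ are nonempty and $G+H$ is good, then $G\times H$ is good.** Put $X'=X\setminus\{p,q\}$ and let $\rho$ realise $G+H+X'$ in $C$. For $(g,h)\in G\times H$, define $\theta_{g,h}\colon X\to C$ by
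$$p\mapsto\rho g,\qquad q\mapsto\rho h,\qquad r\mapsto\rho r\quad(r\in X').$$
Put $z_{g,h}=\langle(\theta_{g,h})_*s\rangle$. By Lemma 9(a), adjacent vertices give related states.

Suppose $g,g'$ are nonadjacent, and let $h,h'$ be arbitrary. Let $\alpha,\beta$ show that $p$ is essential. On $Z=\{\rho g,\rho g',\rho h,\rho h'\}\cup\rho X'$ define
$$\lambda\rho g=\alpha p,\qquad\lambda\rho g'=\beta p,\qquad\lambda\rho h=\lambda\rho h'=\alpha q,\qquad\lambda\rho r=\alpha r,$$
and extend $\lambda$ arbitrarily to the other states. This map is well defined and identifies all related pairs in $Z$. Also $\lambda\theta_{g,h}=\alpha$ and $\lambda\theta_{g',h'}=\beta$. By Lemma 9(b), $z_{g,h}\not\sim z_{g',h'}$. Nonadjacent $h,h'$ are treated symmetrically, using $q$.

Thus $G\times H$ is realisable. The same argument applies with $H+n$ in place of $H$. Since $(G\times H)+n$ is an induced subgraph of $G\times(H+n)$, the graph $G\times H$ is good.

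**Step 4: all graphs.** If $G$ is good, so is $G+2$. By Step 3, so is $G\times2=G+G$. By Step 3 again, so is $G\times G$. Hence $P_3^N$ is realisable for arbitrarily large $N$.

Every graph maps into such a power by a map that preserves and reflects adjacency. Use one coordinate for each nonadjacent pair, sending that pair to the two ends and all other vertices to the middle. Let any remaining coordinates be constant. ∎

**Proposition 13.** *If every graph is realisable, then (L) holds.*

*Proof.* Let $f\colon X\to Y$ be a surjection of finite nonempty sets, and let $b\sqsubseteq f_*a$. Let $\rho$ realise the graph on $X+Y$ whose edges, other than loops, join $p$ to $fp$. The map $\rho$ is injective on $X$ and on $Y$.

Put $x=\langle\rho_*a\rangle$ and $y=\langle\rho_*b\rangle$. The image of $a$ under $p\mapsto(\rho p,\rho fp)$ witnesses $x\sim y$. Take $S,s_1,s_2$ as in (2).

For each $z\in D$, the vertices $v$ with $(\rho v,z)\in S$ form a clique. Since $f$ is surjective, we can choose $k(z)\in X$ such that this clique lies in $\{kz,fkz\}$.

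Choose $\alpha\colon C\to X$ and $\beta\colon C\to Y$ left inverse to $\rho|_X$ and $\rho|_Y$. Then $k\pi_2=\alpha\pi_1$ on $\pi_1^{-1}(\rho X)$, which supports $s_1$. Likewise $fk\pi_2=\beta\pi_1$ on $\pi_1^{-1}(\rho Y)$, which supports $s_2$.

Hence $(k\pi_2)_*s_1=a$, and $b':=(k\pi_2)_*s_2$ satisfies $f_*b'=b$. By (2), $a\uparrow b'$. ∎

Propositions 11–13 show that (L) or (T) holds. Section 5.2 then gives (K). This proves Theorem 2. ∎

**Remark.** If every element of $F$ is supported on at most $k\ge1$ points, the reduction at the start of this section needs only sets of size at most $3k$. If $F$ also preserves finite sets, the criterion in Theorem 2 is therefore a finite check.

## 6. Proof of Theorem 3

**Sufficiency.** Conditions (K) and (P) pass from $F$ to $A\times F$. For (K), label the witness by an upper bound of the two labels. For (P), give $a'$ and $b'$ the original labels. Theorem 1 now gives sufficiency in part 1.

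For part 2, let $R$ be a reflexive uncertain bisimulation. For $r=(x,y)\in R$, apply (P) to $(c(x),c(y))$. Give the left and right copies of $r$ in $R+R$ the structures $a'$ and $b'$. Give $r\in R$ an upper bound of $\nabla_*a'$ and $\nabla_*b'$. Then $[\pi_1,\pi_2]$ is a morphism and $\nabla$ is lax. So (U) implies (OM).

**Necessity of (K).** Let $f\colon X\to Y$ be a surjection of nonempty sets, with $f_*a,f_*b\sqsubseteq u$. Take the discrete label set $A=Y+\{*\}$. On $C=X+\{x,y\}$ and $D=A$, put
$$c(p)=(fp,a),\qquad c(x)=(*,a),\qquad c(y)=(*,b),\qquad d(z)=(z,u).$$
The labelling map $h\colon C\to D$ is lax, so $x,y$ satisfy (HJ), and hence (U).

An uncertain bisimulation relates only states with equal labels. Thus $(a,b)\in\Lambda(\ker h)$. Push the witness along $r\times r$, where $r\colon C\to X$ is a retraction with $rx=ry$. This gives $(a,b)\in\Lambda(\ker f)$.

**Necessity of (P).** Let $R$ be reflexive on $X\ne\emptyset$, and let $t$ witness $(a,b)\in\Lambda(R)$. Let $A$ consist of the sets $\{p,q\}$ with $(p,q)\in R$, ordered by inclusion, and one element $*$ incomparable with them. On $C=X+\{x,y\}$, put
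$$c(p)=(\{p\},a),\qquad c(x)=(*,a),\qquad c(y)=(*,b).$$
Then $R\cup\{(x,y)\}$ is an uncertain bisimulation. The witness at $(x,y)$ is $(*,t)$. The witness at $(p,q)$ is $(\{p,q\},\delta_*a)$, where $\delta\colon X\to R$ is the diagonal.

So an open-map simulation $S\subseteq C\times D$ relates $x$ and $y$ to some $z_0$. Let $s_1,s_2\in FS$ be the $F$-components of its structure at $(x,z_0)$ and $(y,z_0)$. Let $r\colon C\to X$ be a retraction with $rx=ry$.

Because of the labels, the states related to any $z\in D$ lie in $\{x,y\}$ or in a set $\{p,q\}$ with $(p,q)\in R$. So there is $k\colon D\to R$ such that $rw$ is a component of $kz$ whenever $(w,z)\in S$. Recording which component defines $j\colon S\to R+R$ with
$$[\pi_1,\pi_2]\,j=r\pi_1\qquad\text{and}\qquad\nabla j=k\pi_2.$$
The elements $a'=j_*s_1$ and $b'=j_*s_2$ verify (P). ∎

## 7. Strictness and sharpness

**Example 1: suspension automata are not restricting, but are covered.** This is the second main example of [RW]. An element of $FX$ consists of a partial map $I\rightharpoonup X$ and a nonempty partial map $O\rightharpoonup X$. Going up in the order adds inputs and removes outputs.

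For $|O|\ge2$ the order is not restricting. An element $b\sqsubseteq f_*a$ may have an extra output leading outside the image of $f$.

Condition (L) holds. Obtain $b'\sqsubseteq a$ by deleting the inputs absent from $b$ and lifting the extra outputs of $b$ along the surjection $f$.

For (K), let $f_*a,f_*b\sqsubseteq u$. On the outputs of $u$, and on inputs common to $a$ and $b$, pair the two successors. On inputs defined in just one of $a,b$, pair that successor with itself. This is a witness in $F(\ker f)$.

So Theorem 1 applies. Its statement for tuples does not reduce to pairs. Three states whose only transitions are output loops on $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ satisfy (U) pairwise, but not jointly.

**Example 2: stability is not necessary.** Let $VX$ be the set of finitely supported maps $X\to\mathbb Z$, discretely ordered, with $f_*$ summing over fibres. Let $FX=\{\bot\}+VX$, with $\bot$ least. This order is restricting.

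Condition (K) holds because two integer vectors with equal sums are the row and column sums of an integer matrix. Apply this in each fibre, and use the diagonal when one element is $\bot$. So Theorem 1 applies.

However, $F$ is not stable. Let $R$ be the reflexive closure of $\{(p,w),(w,q)\}$. Then $\delta_{(p,w)}-\delta_{(w,w)}+\delta_{(w,q)}$ witnesses $(\delta_p,\delta_q)\in\Lambda(R)$. There is no witness over the restriction of $R$ to $\{p,q\}$, which is equality.

**Example 3: Theorem 2 needs preimage preservation.** Adjoin to Example 2 a constant $o$ with $\bot\sqsubset o\sqsubset0$. The functor is finitary. It is wide because states of different total weight are apart. It satisfies (K), by replacing $o$ with $0$.

Condition (T) fails because of $\bot$. Condition (L) fails for $f\colon\{p,q\}\to1$, $a=\delta_p-\delta_q$ and $b=o$.

Nevertheless (P) holds. If $a,b\in\{\bot,o\}$, take $a'=a$ and $b'=b$. Otherwise the witness $t$ lies in $VR$, and by symmetry we may assume $b=\pi_{2*}t$.

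* If $a=\bot$, take $a'=\bot$ and $b'=\mathrm{inr}_*t$.
* If $a\in VX$, take $a'=\mathrm{inl}_*t$ and $b'=\mathrm{inr}_*t$.
* If $a=o$, then $\pi_{1*}t=0$. Take $a'=o$ and $b'=\mathrm{inr}_*t-\mathrm{inl}_*t$.

By Theorem 3, statement 1 of Theorem 2 holds, although statement 3 fails.

**Example 4: the roles of (T) and finitarity.** For a nonempty poset $B$ and $|I|\ge2$, let $FX=B+X+X^I$. Keep the order on $B$, and put each point below its constant tuple.

A pair lies in $\Lambda(R)$ exactly when it is a compatible pair in $B$, or its members are coordinatewise $R$-related when read as tuples. So $F$ is stable. It preserves preimages. It is wide, because chains of different lengths ending in $B$ are apart. It fails (L), because no point is compatible with a nonconstant tuple. It satisfies (T) exactly when compatibility in $B$ is transitive.

Suppose $B$ has a least element $\bot$ and an unbounded family $(\beta_i)_{i\in I}$. Put
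$$c(w)=\bot,\qquad c(y_i)=\beta_i,\qquad c(x)=w,\qquad c(y)=(y_i)_i.$$
Then $x,y$ satisfy (U). If an open-map simulation related both to $z$, then $y$ would force $d(z)$ to be a tuple, and $x$ would force it to be constant, say with value $z'$. Then $d(z')$ would bound all the $\beta_i$. So (OM) fails.

Three choices of $B$ and $I$ are relevant.

* For $B=1$ and $I=2$, the equivalence holds through (T), although (L) fails.
* For $B=\{\bot,0,1\}$ with $0,1$ incomparable, and $I=2$, the equivalence fails. So "restricting" cannot simply be deleted from [RW].
* For $B=(\mathbb N,\le)$ and $I=\mathbb N$, the equivalence fails despite (K) and (T). So Theorem 2 needs finitarity.

**Example 5: Theorem 2 needs wideness, and Theorem 3 needs labels.** For $J\neq\emptyset$, let $FX$ consist of the terms $\kappa(p,q)$ and $\sigma_j(p,q)$, with $j\in J$ and $p,q\in X$. The only strict inequalities are
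$$\kappa(p,q)\sqsubset\sigma_j(p',q')\qquad\text{when }p=q\text{ or }p'=q'.$$
This functor is finitary and preserves preimages. Condition (K) fails for $a=\kappa(p,q)$, $b=\sigma_j(p,r)$ and the quotient of $\{p,q,r\}$ that identifies only $p$ and $q$.

Still, (HJ) implies (U) for pairs. The pairs containing a $\kappa$-state $x$ form an uncertain bisimulation. Use the witness $\sigma_j((x,q_1),(x,q_2))$ against $\sigma_j(q_1,q_2)$, and $\sigma_j((x,x),(x,x))$ against a $\kappa$-state.

Since $\sigma$-terms are maximal, two $\sigma$-states with a common simulator have the same index, and their corresponding successors have common simulators. Hence the (HJ)-pairs form an uncertain bisimulation.

For $|J|=1$, every coalgebra maps laxly to the one-state $\sigma$-coalgebra. So all three statements hold for all pairs, although (K) fails. For $|J|=2$ the functor is wide. Thus even in the class of Theorem 2, the equivalence of (U) and (HJ) alone does not force (K).

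**Example 6: Theorem 1 does not extend to infinite tuples.** The finite powerset functor with the discrete order satisfies (K), (L) and (T). For $m\ge1$, let $x_m$ have $m$ distinct deadlocked successors. One morphism identifies all the $x_m$, so they have a common simulator. But no uncertain bisimulation contains the infinite tuple $(x_m)_m$, because a finite witness cannot project onto sets of unbounded size.

## References

* **[BJM]** P. van den Bos, R. Janssen, J. Moerman. *n-Complete test suites for IOCO.* Software Quality Journal 27, 2019.
* **[DLLPW]** B. Delahaye, K. G. Larsen, A. Legay, M. L. Pedersen, A. Wąsowski. *Consistency and refinement for interval Markov chains.* Journal of Logic and Algebraic Programming 81, 2012.
* **[GF]** H. P. Gumm, R. Freese. *Free-lattice functors weakly preserve epi-pullbacks.* arXiv:2103.09566.
* **[GHNSW]** S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. *Relators and notions of simulation revisited.* LICS 2025. arXiv:2502.01790.
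* **[GS]** H. P. Gumm, T. Schröder. *Types and coalgebraic structure.* Algebra Universalis 53, 2005.
* **[HH]** A. Hussain, M. Huth. *On model checking multiple hybrid views.* Theoretical Computer Science 404, 2008.
* **[HJ]** J. Hughes, B. Jacobs. *Simulations in coalgebra.* Theoretical Computer Science 327, 2004.
* **[NRSW]** P. Nora, J. Rot, L. Schröder, P. Wild. *Relational connectors and heterogeneous simulations.* FoSSaCS 2025. arXiv:2410.14460.
* **[RW]** J. Rot, T. Wißmann. *Bisimilar states in uncertain structures.* CALCO 2023, LIPIcs 270, 12:1–12:17. arXiv:2303.15279.
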